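\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem*{lemma}{Lemma}
\newtheorem*{spanning}{Spanning theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\cu}{{\cup}}
\newcommand{\ca}{{\cap}}
\newcommand{\Heis}{\mathsf{Heis}}
\newcommand{\APar}{\mathsf{APar}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{A short proof that the affine partition category\\ is full in the Heisenberg category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Creedon and De Visscher proved that their affine partition algebra surjects onto the endomorphism algebra of $(\up\dn)^k$ in Khovanov's Heisenberg category, and that the affine partition category of Brundan and Vargas is a full subcategory of the Heisenberg category. Starting, as they do, from Khovanov's spanning set, we prove both theorems with one identity on three strands and an induction on the number of strands.
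\end{abstract}

\section{Introduction}

\paragraph{Known results.}
Khovanov \cite{Kh} defined the Heisenberg category $\Heis$ and gave bases for its morphism spaces. Nyobe Likeng and Savage \cite{LS} embedded the partition category in $\Heis$. Brundan and Vargas \cite{BV} enlarged the image by a few more generators to define the affine partition category $\APar\subseteq\Heis$. Creedon and De Visscher \cite{CDV} defined an affine partition algebra $\mathcal A^{\mathrm{aff}}_{2k}$ with a homomorphism $\varphi\colon\mathcal A^{\mathrm{aff}}_{2k}\to\End_{\Heis}((\up\dn)^k)$. They proved over $\mathbb C$ that
\begin{itemize}
\item $\varphi$ is surjective \cite[Theorem 4.2.8]{CDV};
\item $\APar$ is the full monoidal subcategory of $\Heis$ generated by $\up\dn$ \cite[Theorem 4.3.2]{CDV}.
\end{itemize}

Theirs is the only proof I know of. After invoking Khovanov's basis, it treats Temperley--Lieb diagrams and permutations using normal forms of Jones and Stembridge. It factors every matching into two permutations and a planar matching by a case analysis of crossings (Lemma 4.2.5 there). It shows that left curls still vanish when other strands pass through them (Lemma 4.2.6). It then removes double crossings while tracking the error terms by a two-part degree (Proposition 4.2.7), and finishes by downward induction on that degree.

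\paragraph{What is new.}
The contribution of this note is a proof that needs none of those steps. We remove one or two strands from a diagram, and use a three-strand identity to make the boundary of what remains alternating again. Induction then applies to the remainder, however complicated it is, so there are no error terms to track.

The only result we quote is the spanning half of Khovanov's basis theorem, which is also the starting point of \cite{CDV}. No result of \cite{CDV} is used. The proof works over any commutative ring, and it also covers alternating words of odd length.

\paragraph{Credit.}
The idea of running a strand along the boundary, with one triple crossing for each pair of strands it passes, comes from D.~Thurston's proof that triple crossings realise all matchings of alternating boundary points \cite[\S2]{Th}. A related result is Jones's theorem that the HOMFLY-PT planar algebra is generated by a $3$-box (\cite{Jo}; see also \cite{JLR}). In those settings any swap of two adjacent strands can be undone. This fails in $\Heis$, but the Lemma below shows that the failure costs only a Temperley--Lieb generator.

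\section{Definitions and statements}

\paragraph{The Heisenberg category.}
Fix a commutative ring $\Bbbk$. The objects of $\Heis$ are words in the letters $\up,\dn$. We write $\bar a$ for the letter opposite to $a$, and a word also denotes its identity morphism. Morphisms $w\to w'$ are $\Bbbk$-linear combinations of diagrams of oriented immersed curves in a strip, with $w$ at the bottom and $w'$ at the top, modulo isotopy and local relations. In $f\circ g$ we draw $f$ above $g$, and in $f\otimes g$ we draw $f$ to the left of $g$. Write
\[
s_{ab}\colon ab\to ba,\qquad \cu_{a\bar a}\colon\varnothing\to a\bar a,\qquad \ca_{a\bar a}\colon a\bar a\to\varnothing
\]
for the crossings, cups and caps. We compute with only two of the defining relations:
\begin{align}
s_{\dn\up}\circ s_{\up\dn}&=1_{\up\dn},\label{R1}\\
s_{\up\dn}\circ s_{\dn\up}+\cu_{\dn\up}\circ\ca_{\dn\up}&=1_{\dn\up}.\label{R2}
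\end{align}
The others say that $s_{\up\up}\circ s_{\up\up}=1$, that the braid relation holds, that a left curl is $0$, and that an anticlockwise circle is $1$. A right curl is called a \emph{dot}.

Reflecting diagrams in a horizontal line and reversing all orientations preserves the relations. It gives linear maps $*\colon\Hom(w,w')\to\Hom(w',w)$ with $(f\circ g)^*=g^*\circ f^*$.

A \emph{matching} from $w$ to $w'$ is a pairing of the boundary points such that paired points in the same row have opposite letters, and paired points in different rows have equal letters. A pair in the same row is an \emph{arc}. A diagram is \emph{reduced} if it has no closed curves or self-crossings, any two strands cross at most once, and each strand has at most one cup or cap. Every matching has a reduced diagram.

\begin{spanning}[{Khovanov \cite[Proposition 5]{Kh}; see also \cite[Theorem 1.6]{Br}}]
Choose any one reduced diagram for each matching from $w$ to $w'$. Then $\Hom(w,w')$ is spanned by the diagrams obtained from the chosen ones by adding dots next to the boundary points and placing a product of dotted clockwise circles at the far left.
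\end{spanning}

\noindent
(The sources put the circles at the far right. Rotation by $180^\circ$ gives the form above.)

\paragraph{The generators.}
Let $w$ be an alternating word of length $n$. Define the following endomorphisms of $w$, in which all strands not mentioned are vertical.
\begin{itemize}
\item $e_i$, for $1\le i\le n-1$, is $\cu_{a\bar a}\circ\ca_{a\bar a}$ on the letters $a\bar a$ in positions $i,i+1$.
\item $\tau_i$, for $2\le i\le n-1$, is the triple crossing
\[
(s_{\bar aa}\otimes a)\circ(\bar a\otimes s_{aa})\circ(s_{a\bar a}\otimes a)
\]
on the letters $a\bar aa$ in positions $i-1,i,i+1$.
\item $x_i$, for $1\le i\le n$, is a dot on strand $i$.
\item $z_l$, for $l\ge0$, is a clockwise circle with $l$ dots at the far left.
\end{itemize}
Let $T(w)\subseteq\End(w)$ be the unital subalgebra generated by the $e_i$ and $\tau_i$. These elements are fixed by $*$, so $T(w)^*=T(w)$. Let $W_n=\up\dn\up\cdots$ be the alternating word of length $n$ that starts with $\up$.

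\begin{theorem}\label{A}
For every $n\ge0$, the algebra $\End_{\Heis}(W_n)$ is generated by the elements $e_i,\tau_i,x_i,z_l$.
\end{theorem}

The algebra $\mathcal A_{2k}^{\mathrm{aff}}$ has generators $e_i,\tau_i,x_i,z_l$, and $\varphi$ is defined by sending each one to the endomorphism of $W_{2k}$ with the same name. So for $n=2k$, Theorem~\ref{A} is exactly the statement that $\varphi$ is surjective. The relations of $\mathcal A_{2k}^{\mathrm{aff}}$ are needed only to define $\varphi$ and play no part here.

Now put $X=\up\dn$. The category $\APar$ (\cite{BV}, \cite[Definition 4.3.1]{CDV}) is the $\Bbbk$-linear monoidal subcategory of $\Heis$ generated by the object $X$ and the morphisms
\begin{gather*}
\eta=\cu_{\up\dn},\qquad \varepsilon=\ca_{\up\dn},\qquad
\mu=\up\otimes\ca_{\dn\up}\otimes\dn,\qquad \delta=\up\otimes\cu_{\dn\up}\otimes\dn,\\
x_1+1,\ x_2+1\in\End(X),\qquad \tau_2+e_2,\ \tau_3+e_2,\ S+e_2\in\End(X^2),
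\end{gather*}
where $S$ crosses the first two strands over the last two.

\begin{theorem}\label{B}
For all $k,l\ge0$ we have $\Hom_{\APar}(X^l,X^k)=\Hom_{\Heis}(X^l,X^k)$.
\end{theorem}

In particular, $\varphi$ maps onto $\End_{\APar}(X^k)$, and Khovanov's bases are bases of the morphism spaces of $\APar$.

\section{Moving one strand across an alternating word}

Given a letter $a$, put $P=\bar aa$ and $Q=a\bar a$, so that $aP^j=Q^ja$. Let
\[
\beta_j\colon P^ja\longrightarrow aP^j
\]
be the diagram in which the last strand moves to the front, crossing each of the other $2j$ strands once, with no other crossings.

\begin{lemma}
For every $j\ge0$, the morphism $\beta_j$ is a finite sum of terms $F\circ(g\otimes a)$ with $F\in T(Q^ja)$ and $g\in\Hom(P^j,Q^j)$.
\end{lemma}

\begin{proof}
The case $j=0$ is trivial. For $j=1$ we have $\beta_1=(s_{\bar aa}\otimes a)\circ(\bar a\otimes s_{aa})$, so by definition $\tau_2=\beta_1\circ(s_{a\bar a}\otimes a)$ in $\End(Qa)$.

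If $a=\dn$, then \eqref{R1} gives $\beta_1=\tau_2\circ(s_{\up\dn}\otimes\dn)$, as required.

If $a=\up$, then \eqref{R2} gives
\[
\beta_1=\tau_2\circ(s_{\dn\up}\otimes\up)+\beta_1\circ(\cu_{\dn\up}\otimes\up)\circ(\ca_{\dn\up}\otimes\up).
\]
In the second term a strand crosses both legs of a cup, and it can be pulled off:
\[
\beta_1\circ(\cu_{\dn\up}\otimes\up)
=\bigl((s_{\dn\up}\circ s_{\up\dn})\otimes\up\bigr)\circ(\up\otimes\cu_{\dn\up})
=\up\otimes\cu_{\dn\up}
=e_2\circ(\cu_{\up\dn}\otimes\up).
\]
The first equality is the isotopy that slides the lower crossing from the right leg of the cup to the left leg. The second is \eqref{R1}, and the third is a zigzag isotopy. Hence
\begin{equation}\label{key}
\beta_1=\tau_2\circ(s_{\dn\up}\otimes\up)+e_2\circ\bigl((\cu_{\up\dn}\circ\ca_{\dn\up})\otimes\up\bigr),
\end{equation}
which has the required form. In pictures, with $F$ above the dotted line and $g\otimes\up$ below it, \eqref{key} reads
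\[
\begin{tikzpicture}[scale=.7,baseline=(current bounding box.center)]
\draw[<-] (0,0) -- (1,2.4);
\draw[->] (1,0) -- (2,2.4);
\draw[->,very thick] (2,0) -- (0,2.4);
\end{tikzpicture}
\quad=\quad
\begin{tikzpicture}[scale=.7,baseline=(current bounding box.center)]
\draw[<-,rounded corners] (0,0) -- (1,1) -- (.3,1.7) -- (1,2.4);
\draw[->,rounded corners] (1,0) -- (0,1) -- (2,2.4);
\draw[->,very thick,rounded corners] (2,0) -- (2,1) -- (0,2.4);
\draw[dotted] (-.3,1) -- (2.3,1);
\end{tikzpicture}
\quad+\quad
\begin{tikzpicture}[scale=.7,baseline=(current bounding box.center)]
\draw[->] (1,0) to[out=90,in=90] (0,0);
\draw[->,very thick] (2,0) -- (2,1) to[out=90,in=90] (1,1)
   to[out=-90,in=-90] (0,1) -- (0,2.4);
\draw[->] (1,2.4) to[out=-90,in=-90] (2,2.4);
\draw[dotted] (-.3,1) -- (2.3,1);
\end{tikzpicture}\ .
\]

For $j\ge2$ we use induction and the factorisation $\beta_j=(\beta_{j-1}\otimes P)\circ(P^{j-1}\otimes\beta_1)$. Substitute a term $F\circ(g\otimes a)$ of $\beta_{j-1}$ and a term $F'\circ(g'\otimes a)$ of $\beta_1$. Since $g$ and $F'$ involve disjoint sets of strands, the result is
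\[
(F\otimes P)\circ(Q^{j-1}\otimes F')\circ(g\otimes g'\otimes a).
\]
The first two factors lie in $T(Q^ja)$, so this has the required form.
\end{proof}

\section{Proof of Theorem \ref{A}}

Let $A_n\subseteq\End(W_n)$ be the subalgebra generated by the $e_i,\tau_i,x_i,z_l$. We prove $A_n=\End(W_n)$ by induction on $n$. The case $n=0$ follows at once from the spanning theorem.

Let $n\ge1$. Adding vertical strands on the right sends generators to generators. So the induction hypothesis gives
\begin{equation}\label{IH}
f\otimes1\in A_n\qquad\text{for all } m<n \text{ and all } f\in\End(W_m),
\end{equation}
where $1$ is the identity of the last $n-m$ letters of $W_n$.

Adding dots next to the boundary, or circles at the far left, is multiplication by the $x_i$ or $z_l$. By the spanning theorem it therefore suffices to find, for each matching from $W_n$ to $W_n$, one reduced diagram $D$ that lies in $A_n$.

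\medskip\noindent
\textbf{Case 1: the matching has no arcs.}
Let $a$ be the last letter of $W_n$. The last bottom point is paired with a top point that also has the letter $a$. Let $u$ be the word to the left of that top point. Then for some $j\ge0$,
\[
W_n=uaP^j=uQ^ja,\qquad W_{n-1}=uQ^j.
\]
Let $D'\colon W_{n-1}\to uP^j$ be a reduced diagram for the other pairs, and put
\[
D=(u\otimes\beta_j)\circ(D'\otimes a).
\]
The new strand crosses each strand of $D'$ at most once, so $D$ is a reduced diagram for our matching. By the Lemma, $D$ is a sum of terms
\[
(u\otimes F)\circ(f\otimes a),\qquad\text{where } f=(u\otimes g)\circ D'\in\End(W_{n-1}).
\]
The first factor lies in $T(W_n)\subseteq A_n$, and the second lies in $A_n$ by \eqref{IH}.

\medskip\noindent
\textbf{Case 2: the matching has an arc.}
The two rows have the same length, so each row has an arc. Choose a shortest arc in each row.

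For $1\le p\le n-1$, let $U_p\colon W_{n-2}\to W_n$ insert a cup in positions $p,p+1$. Then $e_p=U_p\circ U_p^*$. For $p\le n-2$, the zigzag isotopy $U_p^*\circ U_{p+1}=1$ gives $U_p=e_p\circ U_{p+1}$. Hence
\begin{equation}\label{cups}
U_p\in T(W_n)\circ U_{n-1}\qquad(1\le p\le n-1).
\end{equation}

Let $a$ be the letter at the left end of the chosen top arc, so that its right end has the letter $\bar a$. Let $u$ and $v$ be the words to the left and right of the arc. Then for some $j\ge0$,
\[
W_n=uaP^j\bar av=uQ^{j+1}v,\qquad W_{n-2}=uQ^jv.
\]
The diagram that inserts this arc, crossing the $2j$ strands between its ends, is
\[
C=(u\otimes\beta_j\otimes\bar av)\circ(uP^j\otimes\cu_{a\bar a}\otimes v)\colon\ uP^jv\longrightarrow W_n.
\]
Apply the Lemma to $\beta_j$ and slide $g$ down past the cup. This writes $C$ as a sum of terms
\[
(u\otimes F\otimes\bar av)\circ U_p\circ(u\otimes g\otimes v),\qquad p=|u|+2j+1.
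\]
By \eqref{cups}, $C$ is thus a sum of terms $G\circ U_{n-1}\circ h$, where $G\in T(W_n)$ and $h$ is a morphism with target $W_{n-2}$.

Let $\widetilde C$ be the diagram built in the same way from the positions of the chosen bottom arc. It is likewise a sum of terms $\widetilde G\circ U_{n-1}\circ\widetilde h$. Let $D'$ be a reduced diagram for the matching with the two chosen arcs deleted, and put
\[
D=C\circ D'\circ\widetilde C^{\,*}.
\]
The chosen arcs are shortest, so no strand of $D'$ has both its ends between the ends of one of them. Each strand of $D'$ therefore crosses each chosen arc at most once, and $D$ is a reduced diagram for our matching. It is a sum of terms
\[
G\circ U_{n-1}\circ f\circ U_{n-1}^*\circ\widetilde G^*
=G\circ(f\otimes1)\circ e_{n-1}\circ\widetilde G^*,
\]
where $f=h\circ D'\circ\widetilde h^*\in\End(W_{n-2})$. Here $G$, $e_{n-1}$ and $\widetilde G^*$ lie in $T(W_n)$, and $f\otimes1\in A_n$ by \eqref{IH}. So $D\in A_n$. \qed

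\begin{remark}
The morphisms $f$ in the two cases need not be reduced diagrams. We never need their expansions in Khovanov's basis, or even a leading term, because \eqref{IH} applies to every endomorphism of a shorter word. This is why no triangularity statement such as \cite[Proposition 4.2.7]{CDV} is required.
\end{remark}

\section{Proof of Theorem \ref{B}}

The category $\APar$ contains $e_1=\eta\circ\varepsilon\in\End(X)$ and $e_2=\delta\circ\mu\in\End(X^2)$. Subtracting $1$ or $e_2$ from its generators shows that it contains $x_1,x_2,\tau_2,\tau_3$. It then contains the circles $z_r=\varepsilon\circ x_1^r\circ\eta$. Tensoring these morphisms with copies of $X$ gives all the generators in Theorem~\ref{A} for $W_{2k}=X^k$. This proves Theorem~\ref{B} when $k=l$.

For a general $f\colon X^l\to X^k$ in $\Heis$ we use induction on $|k-l|$. Zigzag isotopies give $\mu\circ(X\otimes\eta)=1_X=(X\otimes\varepsilon)\circ\delta$. Therefore
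\begin{align*}
f&=\bigl[(X^{k-1}\otimes\mu)\circ(f\otimes X)\bigr]\circ(X^l\otimes\eta)&&\text{if }k>l,\\
f&=(X^k\otimes\varepsilon)\circ\bigl[(f\otimes X)\circ(X^{l-1}\otimes\delta)\bigr]&&\text{if }k<l.
\end{align*}
The morphism in square brackets goes from $X^{l+1}$ to $X^k$ in the first line, and from $X^l$ to $X^{k+1}$ in the second. In both cases it lies in $\APar$ by induction, and so $f$ does too. \qed

\end{document}
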